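\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title{Persistence and Loss of Quantization in the Optimal Rate of Network Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments on small directed networks show that convergence to synchrony is fastest when the number of links $m$ is a multiple of $N-1$, where $N$ is the number of nodes. Here we determine when this quantization survives optimization over all networks. For oscillators coupled through all their variables, the rate is set by the algebraic connectivity, whose maximum is known to lie between $\lfloor m/(N-1)\rfloor$ and $m/(N-1)$. We prove that large networks follow the lower value when the mean degree is much smaller than $\log N$. They approach the upper value once the mean degree exceeds $\log N(\log\log N)^8$, provided that the number of missing links per node diverges. In that regime, the networks of minimum eigenvalue spread are not the fastest. We also find exact quantized optima for circular stability regions and for convergence without transients.
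\end{abstract}

\maketitle

The placement of links controls how quickly a network of oscillators synchronizes. For identical units with diffusive coupling, the asymptotic rate follows from the eigenvalues of the coupling matrix and a master stability function~\cite{PC}, whether or not the matrix is diagonalizable~\cite{NM06}. Evaluating a given network is therefore routine. It is much harder to say how fast the best network with given numbers of nodes and links can be.

Nishikawa and Motter~\cite{NM10} approached this question through the spread of the eigenvalues. They conjectured a formula for its minimum, with cusps at multiples of $N-1$ links, which Lu, Urschel, and Liu have since proved~\cite{LUL}. Ravoori \emph{et al.}~\cite{Rav} observed corresponding peaks in the convergence rate along a sequence of four-node optoelectronic networks of minimum spread. They also found that diagonalizable (\emph{nonsensitive}) networks tolerate imperfections better than nondiagonalizable ones, a theme developed in Refs.~\cite{FS,NSM,NN,DEP}. For the optimal rate itself, the closest results are those of Nishikawa, Sun, and Motter~\cite{NSM} and of Lu, Gamarra, and Liu~\cite{LGL}. These settle the peaks, very small networks, and the range $m\ge (N-1)^2$. Elsewhere, their upper and lower bounds differ by the full depth of the valleys, and so leave open whether the valleys exist.

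In this work, we close that gap asymptotically for all but two narrow ranges of the mean degree. The valleys persist below a mean degree of order $\log N$ and disappear slightly above it. We then identify two settings in which the optimum is exactly quantized at finite size. All results are analytical.

We consider the system
\begin{equation}
\dot{\mathbf u}_i=\mathbf F(\mathbf u_i)-\epsilon\sum_j L_{ij}\mathbf H(\mathbf u_j),\qquad i=1,\dots,N.
\end{equation}
For $i\ne j$, the entry $L_{ij}$ is $-1$ if there is a link from $j$ to $i$ and $0$ otherwise, while $L_{ii}=d_i$ is the in-degree. Besides the null eigenvalue of the constant vector $\one$, the matrix $L$ has \emph{nontrivial} eigenvalues $\lambda_2,\dots,\lambda_N$, all with nonnegative real part. For $m\ge N-1$ links, we write their mean as
\begin{equation}
\bar\lambda=\frac{m}{N-1}=k+x,\qquad k=\lfloor\bar\lambda\rfloor,\qquad x=\frac{r}{N-1}.
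\end{equation}
The spread $\sum_i|\lambda_i-\bar\lambda|^2$ is minimal exactly when every nontrivial eigenvalue is $k$ or $k+1$, and such networks always exist~\cite{LUL}. Following Ref.~\cite{Rav}, we call them \emph{suboptimal} when $x>0$.

Small deviations from synchrony decay at the rate $\mu=-\max_{i\ge2}\Lambda(\epsilon\lambda_i)$, where $\Lambda$ is the master stability function. We first take $\mathbf H(\mathbf u)=\mathbf u$, which covers consensus dynamics as well as chaotic oscillators coupled through all variables. Then
\begin{equation}
\mu=\epsilon a-\Lambda(0),\qquad a=\min_{i\ge2}\re\lambda_i ,
\end{equation}
and $a$ is the algebraic connectivity. Let $a^*$ be its maximum over all networks with $N$ nodes and $m$ links. The known bounds are $k\le a^*\le k+x$~\cite{NSM,LGL}. Our main result is as follows.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $N\to\infty$ with $x\to x_0\in(0,1)$.}

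(a) \emph{If $k=o(\log N)$, then $a^*=k+O(k/\log N)$.}

(b) \emph{If $k\ge\log N(\log\log N)^8$ and $N-k\to\infty$, then $a^*=k+x-o(1)$.}

(c) \emph{If $k=O(\log N)$ or $N-k=O(1)$, then $\limsup(a^*-k)<x_0$.}
\medskip

Part (c) shows that both hypotheses of (b) are necessary, apart from the power of $\log\log N$. To see the meaning of the other two parts, hold the total coupling $\epsilon m$ fixed, as was done in Ref.~\cite{Rav}. The rate is then governed by $a/\bar\lambda$, and suboptimal networks trace the sawtooth $k/(k+x)$. By (a), no rewiring of a large sparse network can fill in its valleys. By (b), a slightly more than logarithmic degree suffices to reduce them to a vanishing fraction of their depth.

The upper bounds come from positivity of traces, a tool of the nonnegative inverse eigenvalue problem~\cite{BH}. The off-diagonal entries of $-L$ are nonnegative, so $(e^{-tL})_{ii}\ge e^{-td_i}$ for $t>0$. Hence
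\[
1+(N-1)e^{-at}\ge\tr e^{-tL}\ge\sum_i e^{-td_i}.
\]
For every integer $j$, convexity gives $e^{-tj}\ge1-j(1-e^{-t})$. We apply this to $j=d_i-k$ and use $\sum_i(d_i-k)=r-k\le r$. Every network therefore satisfies
\begin{equation}
e^{-(a-k)t}\ge 1-x+xe^{-t}-\frac{e^{kt}}{N-1}\qquad\text{for all }t>0.
\label{heat}
\end{equation}
Taking $t=(\log N)/(2k)$ gives $a-k\le(2k/\log N)\log[1/(1-x-o(1))]$, which proves (a). If $k\le c\log N$, we take $t=1/(2c)$. The right side of Eq.~\eqref{heat} then tends to $1-x_0+x_0e^{-t}$, which exceeds $e^{-x_0t}$ by strict convexity. This proves the first case of (c).

For the second case, put $T=N-k$ and consider the complementary network. It has nontrivial eigenvalues $N-\lambda_i$~\cite{NM10} and $m'=(T-x)(N-1)$ links. Denote its coupling matrix by $L'$ and its in-degrees by $d_i'$. The real parts of its eigenvalues lie in $[0,N-a]$ and sum to $m'$, so
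\[
(N-a)m'\ge\tr L'^2\ge\sum_i d_i'^2\ge(2T-1)m'-NT(T-1).
\]
The last step uses $(d-T)(d-T+1)\ge0$ for integer $d$. Rearranging gives
\begin{equation}
\bar\lambda-a\ge\frac{x(1-x)-T(T-1)/(N-1)}{T-x},
\end{equation}
which completes the proof of (c).

Part (b) requires a construction. Its starting point is that a chain of sparse positive couplings can act as a negative one. Given positive integers $f_0,\dots,f_\ell$, let $S$ be the cyclic shift of order $P=1+f_0\cdots f_\ell$, and let $J$ denote the all-ones matrix. Mixed-radix expansion of the exponents yields the classical identity~\cite{NF}
\begin{equation}
X_0X_1\cdots X_\ell=J-I,\qquad X_0=\sum_{i=1}^{f_0}S^i,\quad X_j=\sum_{i=0}^{f_j-1}S^{\,if_0\cdots f_{j-1}}\ \ (j\ge1).
\label{fact}
\end{equation}
Each $X_j$ is a binary circulant with $f_j$ ones per row, and their product equals $-1$ on every nonconstant Fourier mode. For example, take $\ell=1$, $f_0=k$, $f_1=k+1$, and
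\begin{equation}
L=\begin{pmatrix}kI&-X_0\\-X_1&(k+1)I\end{pmatrix}.
\end{equation}
The constant modes have eigenvalues $0$ and $2k+1$. All other modes satisfy $(k-\lambda)(k+1-\lambda)=-1$, so $a=k+\frac12$, while $\lfloor\bar\lambda\rfloor=k$. With six nodes and nine links, this gives $a=3/2$, compared with $a=1$ for every suboptimal network.

In this example, the decay rates $k$ and $k+1$ are averaged because perturbations oscillate between two groups of nodes. The proof of (b), given in the supplementary information, builds modules of bounded size that average these rates in any prescribed proportion. Each module leaves a few slow collective modes. We suppress them with negative feedback, transmitted through Eq.~\eqref{fact} by a small fraction of the nodes. The longest feedback chain has about $\log N$ stages, which accounts for the logarithmic degree.

The outcome is different when the stability function penalizes imaginary parts. Suppose that $\Lambda(z)$ is an increasing function of $|1-z|$ and that $\epsilon$ can be tuned. This form is exact for the coupled maps $u_i\mapsto f(u_i)-\epsilon\sum_jL_{ij}f(u_j)$, for which $\Lambda(z)=\Lambda(0)+\log|1-z|$. Circular level sets also arise in the limit of long coupling delay~\cite{Fl}. The fastest networks are then those that minimize
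\begin{equation}
\rho=\inf_{c>0}\,\max_{i\ge2}|1-\lambda_i/c|.
\end{equation}

\noindent\textbf{Theorem 2.} \emph{For all $N$ and $m$ with $x>0$, we have $\rho\ge1/(2k+1)$, with equality if and only if the network is suboptimal.}
\medskip

Since $\rho=0$ is attainable when $x=0$, this landscape consists of flat plateaus separated by isolated peaks. The theorem concerns the slowest mode, which sets the rate, whereas the spread is an average over all modes.

To prove it, suppose that $|\lambda_i-c|\le c/(2k+1)$ for some $c>0$ and all $i\ge2$. Factor $\prod_{i\ge2}(z-\lambda_i)$ into monic irreducible integer polynomials. For one factor, let $\nu$ be the mean of its roots and $V$ the mean of $|\lambda-\nu|^2$. If the factor is not linear, its value at the integer $j$ nearest to $\nu$ is a nonzero integer. As in Ref.~\cite{LUL}, the arithmetic--geometric mean inequality then shows that the mean of $|\lambda-j|^2$ is at least $1$. Thus every nonlinear factor has $V\ge3/4$. On the other hand, every factor satisfies
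\[
V\le\frac{c^2}{(2k+1)^2}-(c-\nu)^2\le\frac{\nu^2}{4k(k+1)},
\]
where the second step maximizes over $c$. Some factor has $\nu\le\bar\lambda<k+1$ and hence $V<1/2$. It is therefore linear, and its root is an integer at most $k$. This forces $c\le k+\frac12$, so the disk containing the eigenvalues has radius at most $\frac12$. All factors now have $V\le1/4$ and are linear. Integers in such a disk with mean $k+x$ must take precisely the values $k$ and $k+1$. For these values $\rho=1/(2k+1)$, which proves the theorem.

We finally return to $\mathbf H(\mathbf u)=\mathbf u$ and ask how much of the rate can be guaranteed at all times. Let $\Pi$ be the orthogonal projection onto $\one^\perp$, and consider the quantity introduced by Wu~\cite{Wu},
\begin{equation}
\alpha=\min\{\xi^{\top}L\xi:\ \xi\perp\one,\ \|\xi\|=1\}.
\end{equation}
Along $\dot\xi=-L\xi$, the derivative of $\|\Pi\xi\|^2$ is $-2(\Pi\xi)^\top L\,\Pi\xi$. Hence $\alpha$ is the largest number for which $\|\Pi\xi(t)\|\le e^{-\alpha t}\|\Pi\xi(0)\|$ always holds. A mismatch of link strengths that changes $L$ by at most $\zeta$ in operator norm lowers this rate by at most $\zeta$, even if it varies in time.

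\medskip\noindent\textbf{Theorem 3.} \emph{If $2\le r\le N-k-2$, the maximum of $\alpha$ over all networks with $N$ nodes and $m$ links is exactly $k$. It is attained by a nonsensitive network.}
\medskip

For the upper bound, we use two standard test vectors (cf.\ Ref.~\cite{Wu}) built from the coordinate vectors $e_i$. The vectors $\Pi e_i$ and $e_i-e_j$ give
\[
\alpha\le d_i+\frac{d_i^{\rm out}}{N-1}\le d_i+1,\qquad 2\alpha\le d_i+d_j-L_{ij}-L_{ji}.
\]
Suppose that $\alpha>k$. Then all in-degrees are at least $k$, and any two nodes of in-degree $k$ are joined by a link. If there are $q$ such nodes, then $q(q-1)/2\le qk$, so $q\le2k+1$. Thus $m\ge(k+1)N-2k-1$, which means $r\ge N-k-1$, a contradiction.

To attain the bound, let each node of a set $K$ of $k$ hubs send links to all other nodes. Add a directed cycle through $r$ nodes outside $K$. Then $L=kI-\one\one_K^\top+L_{\rm cyc}$, where $\one_K$ is the indicator vector of $K$. The matrix $L_{\rm cyc}$ is normal and has a positive semidefinite symmetric part. Hence $\alpha\ge k$ and $L$ is diagonalizable, which completes the proof.

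For $k=o(N)$, Theorem 3 covers all but a vanishing fraction of the values of $m$. In its range, any gain over $k$ is asymptotic in time, since some perturbation initially decays at a rate no larger than $k$. Diagonalizability alone does not prevent such transients. If the cycle is replaced by $r$ links leaving one node $j\notin K$, the added term $L_1$ satisfies $L_1^2=L_1$, and the network is both suboptimal and nonsensitive. Yet the identity $e^{-tL_1}=I-(1-e^{-t})L_1$ shows that the ratio $e^{kt}\|\Pi e^{-tL}e_j\|/\|\Pi e_j\|$ tends to $[(r+1)(N-r-1)/(N-1)]^{1/2}$. This is about $\sqrt N/2$ in the middle of a valley.

In summary, the peaks seen in small networks reflect a constraint on all networks when the stability region is circular, when the degree is sublogarithmic, and, in the range of Theorem 3, when transients are excluded. For the asymptotic rate under coupling through all variables, the constraint is lifted at mean degree $(\log N)^{1+o(1)}$. We have not determined the limiting landscape inside this logarithmic window or for bounded $N-k$. The networks constructed for Theorem 1(b) are very large and are not shown to be diagonalizable. Stability functions of other shapes, including that of the finite-delay experiment in Ref.~\cite{Rav}, also remain to be treated.

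\pagebreak
\begin{center}{\bf Supplementary Information}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We prove Theorem 1(b) in the following uniform form.

\medskip\noindent\emph{For every $\delta\in(0,1)$ there is a $T_0$ such that $a^*\ge k+x-\delta$ whenever $T=N-k\ge T_0$ and $k\ge\log N(\log\log N)^8$.}
\medskip

If $x\le\delta$, the bound $a^*\ge k$ suffices. Otherwise, put $\eta=\delta/10$ and choose a multiple $y$ of $\eta$ in $[x-10\eta,\,x-9\eta]$. We construct a network with $a\ge k+y$. Only finitely many values of $y$ occur, so all implied constants depend on $\delta$ alone. Asymptotic statements refer to $T\to\infty$.

\medskip\noindent\textbf{Averaging two decay rates.}

\medskip\noindent\textbf{Lemma S1.} \emph{For some $s$, there are binary $s\times s$ matrices $D$ and $C$, with $D$ diagonal and $C$ symmetric with zero diagonal, such that $\tr D\le(y+3\eta)s$ and all eigenvalues of $D\pm iC$ have real part at least $y$.}

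\medskip\noindent\emph{Proof.} Let $C_0$ be the adjacency matrix of the undirected path on $q$ nodes. Its eigenvalues are simple, with minimum gap $\gamma>0$. Its unit eigenvectors are $\phi_l(j)=\sqrt{2/(q+1)}\,\sin[\pi jl/(q+1)]$.

Let $D_0$ be a diagonal binary matrix whose diagonal entries are independently $1$ with probability $y+2\eta$. Since $\sum_j\phi_l(j)^4\le2/(q+1)$, Hoeffding's inequality shows that the conditions
\[
\tr D_0\le(y+3\eta)q,\qquad \phi_l^\top D_0\phi_l\ge y+\eta\quad\text{for all }l
\]
fail with probability at most $e^{-2\eta^2q}+qe^{-\eta^2(q+1)}$. Fix a large $q$ and a matrix $D_0$ that satisfies them.

Suppose that $(D_0+ibC_0)\psi=z\psi$, with $b\neq0$ real and $\|\psi\|=1$. Then $\re z=\psi^*D_0\psi\in[0,1]$, and
\[
\|(bC_0-\im z)\psi\|=\|(D_0-\re z)\psi\|\le1 .
\]
All eigenvalues of $bC_0$ except the one nearest to $\im z$ lie at distance at least $|b|\gamma/2$ from $\im z$. Thus, for some $l$, the component of $\psi$ orthogonal to $\phi_l$ has norm at most $2/(|b|\gamma)$. It follows that $\re z\ge y+\eta-6/(|b|\gamma)$. This is at least $y$ when $|b|\ge6/(\eta\gamma)$.

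Now index a symmetric binary matrix $B$ by the nonzero vectors of $\mathbb F_2^{\,j}$, with entries given by their scalar products modulo $2$. For $j\ge2$, counting gives $B^2=2^{j-2}(I+J)$. For large $j$, every eigenvalue $b$ of $B$ therefore has $|b|\ge6/(\eta\gamma)$. Set $D=D_0\otimes I$ and $C=C_0\otimes B$. Diagonalizing $B$ reduces $D\pm iC$ to the matrices just considered. $\square$

\medskip\noindent\textbf{Layouts and the basic module.}

We use the standard device of equitable partitions~\cite{GR}. Consider a matrix $W=A-E$, where $A$ is binary, with diagonal entries allowed, and $E$ is a diagonal matrix of nonnegative integers. Partition the nodes into \emph{classes}, and let $U$ be the space of vectors constant on each class. We call this a \emph{layout} if $U$ is invariant under $W$ and all eigenvalues of $W$ modulo $U$ have real part at most $-y$.

The \emph{size} of a layout is its number of nodes, and its \emph{cost} is $\tr E$. Its \emph{quotient} $Q$ is the integer matrix of $W$ on $U$ in the basis of class indicators. Its \emph{norm} is the largest absolute row sum of $Q$.

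Three operations preserve the layout property. The first is to take disjoint copies. The second is to add a class of unlinked nodes with a common value $E_{ii}\ge1$. The third is a \emph{broadcast} of weight $j$ from one class to another, or to itself: we choose $j$ nodes of the source and link each to every node of the target, provided that none of these links is already present. A broadcast adds $j$ to one entry of $Q$. Its range lies in $U$, so it leaves $W$ unchanged modulo $U$.

Choose an integer $h$, and then a multiple $n$ of $h$, large enough that
\begin{equation}
3nsh^2+2\cdot10^4\,n^2s^2/h\le\eta n^2/2 .
\label{const}
\end{equation}
Take $X_0,X_1$ from Eq.~\eqref{fact} with $f_0=f_1=n$, so that they have order $w=n^2+1$. The \emph{module} is defined by
\begin{equation}
A=\begin{pmatrix}0&C\otimes X_0\\ C\otimes X_1&0\end{pmatrix},\qquad
E=\begin{pmatrix}D\otimes I&0\\0&D\otimes I\end{pmatrix},
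\label{module}
\end{equation}
with the natural partition into $2s$ classes of $w$ nodes. On a nonconstant Fourier mode, $X_0$ and $X_1$ act as numbers with product $-1$. On that mode, $E\pm A$ is therefore similar to $(D+iC)\oplus(D-iC)$. By Lemma S1, the module is a layout with cost at most $y+3\eta$ per node. Its norm is at most $1+n(s-1)\le ns$.

\medskip\noindent\textbf{Suppressing the collective modes.}

The eigenvalues of the quotient are not yet controlled. The next lemma reduces their number.

\medskip\noindent\textbf{Lemma S2.} \emph{Let a layout have $p$ classes and norm at most $\kappa$. Let $\kappa,\ell,\beta,f_0,\dots,f_\ell$ be positive integers such that $\beta$ divides $\kappa$ and $P=1+f_0\cdots f_\ell>p$. Put}
\[
R=50\ell\kappa,\qquad g=3\kappa\beta^\ell,\qquad v=R/\beta ,
\]
\emph{and suppose that every class has at least $g$ nodes. Then, by adding at most $P(g+\ell vR)$ to both size and cost, one obtains a layout with $\ell+1$ classes. Each class has at least $P\min(g,v)$ nodes, and the norm is at most $R+\max(g,v)\max_jf_j$.}

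\medskip\noindent\emph{Proof.} Add $P-p$ classes of $g$ unlinked nodes with $E_{ii}=1$. From one of them, broadcast to all $P$ classes with weights that make every row sum equal to $\kappa$. This is possible because the required weights lie in $[0,2\kappa]$. The resulting quotient $Q_0$ is block triangular, and its eigenvalues are those of $Q$ together with $\kappa$ and possibly $-1$. Thus $Q_0\one=\kappa\one$, and $Q_0$ has spectral radius $\kappa$. Call these $P$ classes layer $0$.

Next add layers $1,\dots,\ell$, each consisting of $P$ classes of $v$ nodes with $E_{ii}=R$. Whenever $(X_j)_{cb}=1$, broadcast from class $b$ of layer $j$ to class $c$ of layer $j+1$, where layer $\ell+1$ means layer $0$. Use weight $g$ for $j=0$ and weight $v$ otherwise. None of these links was present before. On class-constant vectors, the eigenvalue equations are
\begin{align*}
z\xi_0&=Q_0\xi_0+vX_\ell\xi_\ell,\\
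(z+R)\xi_1&=gX_0\xi_0,\\
(z+R)\xi_{j+1}&=vX_j\xi_j\qquad(1\le j<\ell).
\end{align*}

We now merge each layer into a single class. The layer-constant vectors form an invariant space, because $Q_0$ and the $X_j$ have constant row sums. It remains to show that the equations above, read with each $\xi_j$ modulo $\one$, have no nonzero solution with $\re z\ge-1$.

Such a solution would have $\xi_0\ne0$. Modulo $\one$, the product of the $X_j$ is $-I$. Since $gv^\ell=3\kappa R^\ell$, eliminating $\xi_1,\dots,\xi_\ell$ shows that
\begin{equation}
\chi=z+3\kappa\,\varphi(z),\qquad \varphi(z)=(1+z/R)^{-\ell},
\end{equation}
is an eigenvalue of $Q_0$. In particular, $|\chi|\le\kappa$. On the half-plane $\re z\ge-1$ we have $|1+z/R|\ge1-1/R$, and $(1-1/R)^{\ell+1}\ge\frac12$. Hence $|\varphi|\le2$ and $|\varphi'|\le2\ell/R$ there. The first bound gives $|z|\le7\kappa$. The second then gives $|\varphi(z)-1|\le14\ell\kappa/R<\frac13$. Consequently $\re\chi>2\kappa-1\ge\kappa$, a contradiction.

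The merged quotient has diagonal entries $\kappa,-R,\dots,-R$. Its only other nonzero entries are $f_0g,f_1v,\dots,f_\ell v$, one in each row. This gives the norm bound. The bounds on size and cost follow by counting the added classes. $\square$

\medskip
We will repeatedly use a \emph{binary merge}, in which $\beta=1$, all $f_j=2$, and $\ell\ge10$ is minimal subject to $2^{\ell+1}\ge p$. It requires classes of at least $3\kappa$ nodes. It has $\ell=O(\log p)$, adds $O(p\ell^3\kappa^2)$ to size and cost, and gives the norm bound $\kappa'=3R=150\ell\kappa$. Since $P\ge150\ell$, the new classes have at least $3\kappa P\ge3\kappa'$ nodes. The size requirement is thus inherited by the next merge.

\medskip\noindent\textbf{A core network of nearly logarithmic degree.}

Write $\tau=\log T$ and $\omega=\log\log T$. We apply Lemma S2 five times.

\emph{Step 1.} Let $f=\lceil\omega^4\rceil$ and take $\lfloor f^3/(2s)\rfloor$ copies of the module. Apply the lemma with $\kappa=ns$, $\ell=2$, $\beta=h$, and $f_0=f_1=f_2=f$. Equation~\eqref{const} states that $g+\ell vR\le\eta n^2/2$, so in particular $g\le w$. Since $P\le2p$ for large $T$, the added cost is at most $\eta pw$. The result has cost at most $y+4\eta$ per node, three classes of $\Theta(\omega^{12})$ nodes, and norm bound $\kappa=O(\omega^4)$. For large $T$, its classes have at least $3\kappa$ nodes.

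\emph{Step 2.} Take $\lceil\tau^4\rceil$ copies and perform a binary merge. Here $\ell=O(\omega)$, and the addition to size and cost is $O(\tau^4\omega^{11})$. The result has size $M=\Theta(\tau^4\omega^{12})$, with $O(\omega)$ classes and $\kappa=O(\omega^5)$.

\emph{Step 3.} Take $\lfloor(1-\eta)T/M\rfloor$ copies and perform a binary merge. Here $p=O(T\omega/M)$ and $\ell=O(\tau)$, so the addition is $O(T/(\tau\omega))$. The result has $O(\tau)$ classes and $\kappa=O(\tau\omega^5)$.

\emph{Step 4.} Perform another binary merge, without copying. Here $\ell=O(\omega)$, and the addition is $O(\tau^3\omega^{13})$. The result has $p=O(\omega)$ classes and $\kappa=O(\tau\omega^6)$.

\emph{Step 5.} Apply the lemma with $\ell=\beta=f_0=1$ and $f_1=p$. The addition is $O(p\kappa^2)=o(T)$. The second of the two resulting classes has $(p+1)R$ nodes and no internal links. Give it a broadcast to itself of weight $(p+1)R-2\kappa$. The quotient becomes
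\[
\begin{pmatrix}\kappa&pR\\3\kappa&pR-2\kappa\end{pmatrix}.
\]
Both row sums equal $k_0=\kappa+pR$, and the other eigenvalue is $-2\kappa$.

All rows of $W$ now sum to $k_0$. Hence $L_0=k_0I-W$ is the coupling matrix of a binary network, which we call the \emph{core}. Its links are the off-diagonal ones of $A$, and all its nontrivial eigenvalues have real part at least $k_0+y$. Because $T\le N$, we have $k\ge\tau\omega^8$. For large $T$, therefore,
\[
50\le k_0=O(\tau\omega^7),\qquad k_0\le k .
\]

Steps 2--5 change the cost per node by $o(1)$, and $\tr L_0\le k_0N_0+\tr E$, where $N_0$ is the size of the core. For large $T$, it follows that
\begin{equation}
(1-2\eta)T\le N_0\le T,\qquad \tr L_0-k_0(N_0-1)\le(y+5\eta)N_0 .
\label{core}
\end{equation}

\medskip\noindent\textbf{Reaching the prescribed $N$ and $m$.}

We first raise $k_0$ to $k$. Start from Eq.~\eqref{module}, and add to $A$ a broadcast of weight $ns+1$ from each class to itself. This is allowed because the classes have no internal links and $ns+1\le\eta w$ by Eq.~\eqref{const}. Call the result $A'$ and set $G_0=E+A'$.

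Modulo $U$, the eigenvalues of $G_0$ are those of $D\pm iC$. On $U$, the matrix $G_0$ equals $(ns+1)I$ plus a matrix of norm at most $ns$. All its eigenvalues thus have real part at least $y$. Moreover, $\tr G_0\le(y+4\eta)\,2sw$.

Let $K$ be a set of $k-k_0$ new nodes. Define a block diagonal matrix $G$ on $K$ using as many copies of $G_0$ as fit, followed by fewer than $2sw$ blocks equal to the scalar $1$. Add the following links:
\begin{itemize}
\item from every node of $K$ to every core node;
\item from $j$ to $i$, for distinct $i,j\in K$ with $G_{ij}=0$;
\item to each $i\in K$, from any $k_0+\sum_jG_{ij}$ core nodes.
\end{itemize}
The last number is $k_0+O(1)$, which is less than $N_0$. Node $i\in K$ then has in-degree $k-1+G_{ii}$, and the new coupling matrix satisfies
\begin{equation}
L+\one\one_K^\top=\begin{pmatrix}L_0+(k-k_0)I&0\\ \ast&kI+G\end{pmatrix}.
\label{block}
\end{equation}
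Adding $\one\one_K^\top$ moves the trivial eigenvalue to $k-k_0$ and leaves the others unchanged, since it does not affect the action modulo $\one$~\cite{Br}. All nontrivial eigenvalues of $L$ therefore have real part at least $k+y$.

There remain $T-N_0+k_0$ nodes to add, a number between $50$ and $2\eta T+k_0$. As in Ref.~\cite{NM10}, we attach them as leaves with no outgoing links. Each leaf receives $k+1$ links from the $k+N_0-k_0$ nodes already present, and contributes one eigenvalue equal to its in-degree.

The network now has $N$ nodes and $k(N-1)+\sum_{i\ge2}(\lambda_i-k)$ links. By Eqs.~\eqref{core} and \eqref{block}, for large $T$,
\begin{align*}
0\le\sum_{i\ge2}(\lambda_i-k)&\le(y+5\eta)N_0+(y+4\eta)|K|+2sw+2\eta T+k_0\\
&\le(y+8\eta)(N-1)<r .
\end{align*}
It thus falls short of $m$ links by fewer than $N$.

To supply them, add the identity to the blocks of $G$, one block at a time, stopping before the total would exceed $m$. Each step gives every node of one block an additional link from the core and shifts the eigenvalues of that block to the right. If the process stops early, fewer than $2sw$ links are still missing. If all blocks are used, fewer than $N-|K|=T+k_0$ are missing. Both numbers are below $2T$.

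Each of the at least $50$ leaves can accept $N_0-k_0-1\ge T/2$ further links from the core and $K$. The leaves can therefore absorb the remainder, and doing so only increases their eigenvalues. The final network has exactly $N$ nodes and $m$ links, and it satisfies $a\ge k+y\ge k+x-\delta$. $\square$

\end{document}
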